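\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{comparisonprinciple}{Comparison principle}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\title[An energy proof of the sharp threshold theorem]
{An energy proof of the sharp threshold theorem for the porous medium
equation with combustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Zhou (2026) established a sharp threshold between vanishing and
spreading for radial, compactly supported solutions of
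$u_t=\Delta u^m+f(u)$ in $\R^N$, where $m>1$, $N\ge2$ and $f$ is a
combustion reaction. The threshold solution tends to the ignition
temperature $\theta$ if $N=2$, and to a ground state if $N\ge3$. We give
a short proof of this theorem. Near $\theta$ the reaction acts as a
superlinear source, so Levine's concavity argument applies to any
solution that does not spread. It yields a single inequality, which
bounds the energy from below and, for $N\ge3$, confines the reaction to a
fixed ball. This rules out $\theta$ as a limit. No shooting analysis,
zero number theorem or linearization at $\theta$ is needed, and Zhou's
hypothesis on stationary solutions can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

When $f$ is a combustion reaction, a solution of
\[
 u_t=\Delta u+f(u),\qquad x\in\R^N,\quad t>0,
\]
with compactly supported initial data may die out or may invade the whole
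space \cite{AW}. In one dimension the passage from one behavior to the
other is sharp, and the borderline solution tends to the ignition
temperature. This was proved by Zlato\v{s} \cite{Zlatos} for indicator
functions of intervals, and by Du and Matano \cite{DM} for general
increasing families of data.

Higher dimensions were treated by Muratov and Zhong \cite{MZ} for
radially nonincreasing data. They combined the usual energy with an
exponentially weighted one, and showed that the energy stays nonnegative
unless the solution spreads. For $N\ge3$ they found that the borderline
solution tends to a ground state. For this they assumed that the set of
ground states is totally disconnected, and imposed a further condition on
the stationary solutions that tend to the ignition temperature.

Here we consider the degenerate problem
\begin{equation}\label{eq:PDE}
 \begin{cases}
 u_t=\Delta u^m+f(u),&x\in\R^N,\quad t>0,\\
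 u(x,0)=u_0(x),&x\in\R^N,
 \end{cases}
 \qquad m>1,\quad N\ge2.
\end{equation}
Stabilization for such equations on a bounded interval goes back to
Aronson, Crandall and Peletier \cite{ACP}. Criteria for spreading and
vanishing in $\R^N$ are due to G\'arriz \cite{Garriz}, and the sharp
threshold for $N=1$ to Lou and Zhou \cite{LZ}.

Zhou \cite{Zhou} recently obtained the sharp threshold for radial
solutions of \eqref{eq:PDE}. His proof classifies the stationary
solutions by shooting, and derives convergence by adapting the zero
number theorem of Chen and Pol\'a\v{c}ik \cite{CP} to the degenerate
equation. Its hardest step excludes the ignition temperature as a limit
when $N\ge3$. That step uses a renormalized limit of the solution, heat
kernel estimates and one more intersection argument. The purpose of this
paper is to prove the same theorem without these tools.

\begin{assumption}\label{ass:f}
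The function $f$ is locally Lipschitz on $[0,\infty)$, and there are
$\theta\in(0,1)$ and $\delta\in(0,1-\theta)$ such that
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $f=0$ on $[0,\theta]\cup\{1\}$, $f>0$ on $(\theta,1)$, and $f<0$ on
$(1,\infty)$;
\item $f$ is nondecreasing on $[\theta,\theta+\delta]$.
\end{enumerate}
\end{assumption}

Let $B_R$ be the open ball of radius $R$ about the origin. We write
$r=|x|$, and identify a radial function with its profile. Initial data
are taken from
\[
 \mathscr X=\bigl\{\phi\in C(\R^N):\ \phi\ge0\text{ is radial},\ \
 \{\phi>0\}=B_{R_0}\text{ for some }R_0>0,\ \ \phi^m\in H^1(\R^N)\bigr\}.
\]
For $N\ge3$, the set $\cS$ of \emph{ground states} consists of the
positive radial solutions of
\[
 \Delta U^m+f(U)=0\quad\text{in }\R^N,\qquad
 U_r<0\quad\text{for }r>0,\qquad U(r)\to0\quad\text{as }r\to\infty.
\]
A solution $u$ \emph{vanishes} if $u(\cdot,t)\to0$ uniformly, and
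\emph{spreads} if $u(\cdot,t)\to1$ locally uniformly, as $t\to\infty$. In
any other case it is a \emph{transition solution}. The set of locally
uniform limits of $u(\cdot,t_n)$ along sequences $t_n\to\infty$ is
written $\omega(u)$.

\begin{theorem}\label{thm:main}
Let $f$ satisfy Assumption~\ref{ass:f}, let $\phi\in\mathscr X$, and let
$u_\sigma$ solve \eqref{eq:PDE} with $u_0=\sigma\phi$. There is a unique
$\sigma_*\in(0,\infty]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\sigma<\sigma_*$, the solution $u_\sigma$ vanishes.
\item For $\sigma>\sigma_*$, the solution $u_\sigma$ spreads.
\item Let $\sigma_*<\infty$. As $t\to\infty$,
$u_{\sigma_*}(\cdot,t)\to\theta$ locally uniformly if $N=2$, while
$u_{\sigma_*}(\cdot,t)\to U_*$ uniformly in $\R^N$ for some $U_*\in\cS$
if $N\ge3$.
\end{enumerate}
If $N\ge3$, then also $\theta\notin\omega(u_\sigma)$ for all $\sigma>0$.
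\end{theorem}

This contains the main theorem of \cite{Zhou}. The data there have
$\phi^{m-1}\in C^1([0,R_0])$, so $\phi^m$ is Lipschitz and
$\phi\in\mathscr X$. We do not need the additional smoothness of $f$
assumed there, nor $f'(1)<0$. We also drop the hypothesis (F3) of
\cite{Zhou}, which requires for $N\ge3$ that no nonconstant bounded
positive radial stationary solution tend to $\theta$ at infinity. That
hypothesis fails, for instance, if $f(u)=(u^m-\theta^m)^{(N+2)/(N-2)}$
for $u$ slightly above $\theta$; compare \cite[Section~2]{MZ}.

The proof rests on the following observation. Let $F$ be the potential in
the energy $E$ of \eqref{eq:PDE}. By (F2), we have
$F(u)\le(u^m-\theta^m)f(u)$ near $\theta$, so $F(u)$ is much smaller than
$u^mf(u)$ there. This is the superlinearity condition of Ambrosetti and
Rabinowitz \cite{AR}. If $u$ does not spread, then outside a fixed ball
it never rises far above $\theta$, and the condition holds along the
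solution up to a bounded error. We can therefore apply the concavity
argument of Levine \cite{Levine}. Since $u$ does not blow up, we obtain
for $N\ge3$ that
\[
 c\,|\{u(\cdot,t)>\theta\}|^{1-2/N}\le 3E(t)+C
\]
with $c>0$, and for $N=2$ that $0\le 3E(t)+C$. Thus the energy is bounded
below and all limits are stationary. As $E$ is nonincreasing, for $N\ge3$
the set $\{u>\theta\}$ stays bounded, and all limits decay at infinity.

The concavity argument was extended to degenerate equations in \cite{LS},
and energy bounds for global solutions of superlinear problems are
classical; see \cite{CL}. What we add is its use at the ignition
temperature. The remaining ingredients are known in substance. Passing
from an energy bound to stationary limits follows the plan of \cite{MZ}.
To see that there is only one limit, we show as in \cite{Zhou} that
$u(0,t)$ cannot oscillate, but we use only the elementary nodal domain
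argument of Matano \cite{Matano}. Sharpness comes from rescaling, as in
\cite{Zlatos,DM,LZ,Zhou}.

Section~\ref{sec:prelim} collects standard facts, and
Section~\ref{sec:criteria} gives criteria for vanishing and spreading.
The main estimate is in Section~\ref{sec:concavity}. We identify the
limit of a transition solution in Section~\ref{sec:convergence}, and
prove Theorem~\ref{thm:main} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Solutions, subsolutions and supersolutions are meant in the very weak
sense. They are continuous, bounded and nonnegative, and satisfy the
equation or inequality in distributions. We take the following facts from
the basic theory of the equation \cite{ACP,Sacks,DF,Vazquez}.

\begin{comparisonprinciple}
Let $\Omega$ be $\R^N$ or a smooth bounded domain. Let $\underline u$ and
$\overline u$ be a subsolution and a supersolution in
$\Omega\times(0,T)$, continuous on the closure. If
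$\underline u\le\overline u$ on the parabolic boundary, then
$\underline u\le\overline u$ throughout.
\end{comparisonprinciple}

This also holds for $f\equiv0$. When $\underline u$ has bounded support,
truncating the domain extends it to half-spaces and to exteriors of
balls.

\begin{enumerate}[label=(P\arabic*)]
\item For continuous, compactly supported $u_0\ge0$, problem
\eqref{eq:PDE} has a unique solution. It is global and bounded, and its
support is bounded on bounded time intervals. For each $T>0$, the map
$\sigma\mapsto u_\sigma(\cdot,T)\in L^\infty(\R^N)$ is continuous.
\item The solution is uniformly H\"older continuous on
$\R^N\times[1,\infty)$, and classical in $\{u>0\}$. Hence $\omega(u)$ is
nonempty, compact and connected in $C_{\rm loc}(\R^N)$. Each sequence
$t_n\to\infty$ has a subsequence along which $u(x,t_n+t)$ converges
locally uniformly to a solution on $\R^N\times\R$. The convergence is
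locally in $C^{2,1}$ where the limit is positive.
\item The Barenblatt solutions of $z_t=\Delta z^m$ have maxima that
decrease to $0$ and positivity sets that increase to $\R^N$. One of them
can be placed above any bounded function with compact support. One with
arbitrarily small maximum can be centered under a continuous function
$v\ge0$ at any point where $v>0$.
\end{enumerate}

From now on $u$ denotes a solution with $u_0\in\mathscr X$. We put
$h(W)=f(W^{1/m})$. This function vanishes near $0$, so it is locally
Lipschitz on $[0,\infty)$.

\begin{proposition}\label{prop:basic}
The solution $u$ is radial, and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le1$;
\item $u(r,t)$ is nonincreasing in $r\ge R_0$, so its maximum is attained
in $\overline{B_{R_0}}$;
\item $\{u(\cdot,t)>0\}=B_{b(t)}$, where $b$ is nondecreasing and
$b(t)\to\infty$ as $t\to\infty$.
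\end{enumerate}
\end{proposition}

\begin{proof}
Symmetry follows from uniqueness, and (a) from comparison with solutions
of $y'=f(y)$. For (b) we use Aleksandrov's reflection. Given
$R_0\le r_1<r_2$, let $a=(r_1+r_2)/2$. In the half-space $\{x_1>a\}$ we
have $u_0=0$, so $u$ lies below its mirror image in the plane
$\{x_1=a\}$. Thus $u(r_2,t)\le u(r_1,t)$. Finally, Barenblatt solutions
with maximum below $\theta$ solve our equation. Placing them under $u$
shows that positivity persists and eventually reaches every point. With
(b), this gives (c).
\end{proof}

The energy and its dissipation are
\[
 E(t)=\int_{\R^N}\Bigl(\tfrac12|\nabla u^m|^2-F(u)\Bigr)dx,\qquad
 \cD(t)=\frac{4m}{(m+1)^2}\int_{\R^N}\bigl(\partial_tu^{(m+1)/2}\bigr)^2dx,
\]
where $F(z)=\int_0^zm\zeta^{m-1}f(\zeta)\,d\zeta$. In $\{u>0\}$, the
density of $\cD$ is $mu^{m-1}u_t^2$. We recall the usual energy
inequality and its proof; see \cite{ACP,LS} and
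\cite[Chapter~5]{Vazquez}.

\begin{lemma}\label{lem:energy}
We have $u^m(\cdot,t)\in H^1(\R^N)$ for all $t\ge0$, and
\begin{equation}\label{eq:energy}
 E(t)+\int_{t_0}^t\cD(s)\,ds\le E(t_0)\qquad(0\le t_0\le t).
\end{equation}
\end{lemma}

\begin{proof}
Take $t_0=0$, and a ball $B$ whose interior contains the support of $u$
up to time $t$. For small $\varepsilon>0$, solve the equation in $B$ with
boundary value $\varepsilon$ and initial value
$(\varepsilon^m+j_\varepsilon*u_0^m)^{1/m}$, where $j_\varepsilon$ is a
mollifier. Since $f(\varepsilon)=0$, the solution satisfies
$u^\varepsilon\ge\varepsilon$ and is classical. Multiplying the equation
by $\partial_t(u^\varepsilon)^m$, which vanishes on $\partial B$, gives
\eqref{eq:energy} for $u^\varepsilon$ with equality. This is the standard
approximation scheme, for which $u^\varepsilon\to u$ boundedly and in
$C([0,t];L^1(B))$. The initial energies converge, and weak lower
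semicontinuity gives both claims. For $t_0>0$, restart the solution at
time $t_0$.
\end{proof}

\section{Criteria for vanishing and spreading}\label{sec:criteria}

\begin{lemma}\label{lem:vanish}
If $u(\cdot,T)\le\theta$ for some $T\ge0$, then $u$ vanishes.
\end{lemma}

\begin{proof}
After time $T$ we have $u\le\theta$, so $u_t=\Delta u^m$. Hence $u$ stays
below a Barenblatt solution.
\end{proof}

The next criterion is of the type found in \cite{AW,Garriz}. We need it
at levels close to $\theta$, and give a direct proof.

\begin{proposition}\label{prop:spread}
For each $q\in(\theta,1)$ there is $R_q>0$ such that $u$ spreads whenever
$u(\cdot,T)\ge q$ on some ball of radius $R_q$ at some time $T\ge0$. In
particular, if $u$ does not spread, then
\begin{equation}\label{eq:confine}
 u(r,t)<q\qquad(r\ge R_0+2R_q,\ t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Fix $p\in(\theta,q)$. Choose a smooth nondecreasing function $\chi$ with
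$\chi(z)=z$ for $z\le p^{m-1}$ and $\chi(z)=q^{m-1}$ for large $z$. Then
$g(y)=\chi(|y|^{-N}-1)$ is constant near $y=0$ and smooth on
$\overline{B_1}$. Extend it by zero, and set
\[
 v(x,t)=g(y)^{1/(m-1)},\qquad y=\frac{x}{\sqrt{R^2+2t}}.
\]
For $|y|<1$, a direct computation gives
\[
 v_t-\Delta v^m=\frac{v^{2-m}}{(m-1)(R^2+2t)}
 \Bigl(-y\cdot\nabla g-mg\Delta g-\frac m{m-1}|\nabla g|^2\Bigr).
\]
Where $0<v\le p$, we have $g=|y|^{-N}-1$, so $\Delta g>0$ and
$|\nabla g|\ge1$. The right side is then negative. Where $p\le v\le q$,
it is at most $C/R^2$, which is less than $\min_{[p,q]}f$ for a large
$R=R_q$. Since $v$ and $\nabla v^m$ vanish continuously at $|y|=1$, the
function $v$ is a subsolution in $\R^N\times(0,\infty)$.

Under the hypothesis, a translate of $v(\cdot,t)$ lies below
$u(\cdot,T+t)$. So $u\ge q$ on balls that expand to $\R^N$, and every
limit $w$ of $u(x,t_n+t)$ satisfies $q\le w\le1$ on $\R^N\times\R$. Let
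$y'=f(y)$, $y(0)=q$. Comparison from time $-s$ gives
$w(\cdot,0)\ge y(s)$, and $y(s)\to1$ as $s\to\infty$. Hence
$\omega(u)=\{1\}$.

If \eqref{eq:confine} fails at some time, then
Proposition~\ref{prop:basic}(b) gives $u\ge q$ on the annulus
$R_0\le r\le R_0+2R_q$. This annulus contains a ball of radius $R_q$, so
$u$ spreads.
\end{proof}

\section{Concavity argument and exclusion of
\texorpdfstring{$\theta$}{theta}}\label{sec:concavity}

We measure the size of the hot region by
\[
 I(t)=\int_{\R^N}\Phi(u(x,t))\,dx,\qquad
 \Phi(z)=\int_0^z\bigl(\zeta^m-\tfrac12\theta^m\bigr)_+\,d\zeta .
\]
Since $\Phi$ vanishes near $0$, only the region where $u$ is classical
contributes. Thus $I$ is finite and belongs to $C^1(0,\infty)$.

\begin{proposition}\label{prop:key}
Suppose that $u$ does not spread. There are constants $C_0$ and $c$, with
$c>0$ if $N\ge3$ and $c=0$ if $N=2$, such that
\begin{equation}\label{eq:key}
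 c\,I(t)^{1-2/N}\le3E(t)+C_0\qquad(t>0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We derive two differential inequalities for $I$. Choose
$q\in(\theta,\theta+\delta]$ with $q^m\le\frac54\theta^m$. For
$\theta\le z\le q$, condition (F2) gives
\[
 3F(z)\le3(z^m-\theta^m)f(z)\le\bigl(z^m-\tfrac12\theta^m\bigr)f(z)
 =\Phi'(z)f(z).
\]
For $z\le\theta$, both $F$ and $f$ vanish. By \eqref{eq:confine},
therefore, $3F(u)\le\Phi'(u)f(u)$ outside a fixed ball. As $u$ is
bounded, there is $C_0$, independent of $t$, with
$\int\Phi'(u)f(u)\ge3\int F(u)-C_0$. Multiplying the equation by
$\Phi'(u)$, we find
\begin{align*}
 I'&=-\int_{\{u^m>\theta^m/2\}}|\nabla u^m|^2+\int\Phi'(u)f(u)\\
 &\ge-\int|\nabla u^m|^2+3\int F(u)-C_0
 =\frac12\int|\nabla u^m|^2-3E-C_0 .
\end{align*}
If $N\ge3$, then $\Phi(u)\le C(u^m)^{2N/(N-2)}$, because $u$ is bounded
and $\Phi$ vanishes near $0$. Sobolev's inequality then gives
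$\frac12\int|\nabla u^m|^2\ge cI^{1-2/N}$ with $c>0$. If $N=2$, take
$c=0$. In both cases,
\begin{equation}\label{eq:first}
 I'\ge cI^{1-2/N}-3E-C_0 .
\end{equation}
Next, $\Phi'(z)^2=2\int_0^z\Phi'(\zeta)\,m\zeta^{m-1}d\zeta
\le2mz^{m-1}\Phi(z)$. Applying the Cauchy--Schwarz inequality to
$I'=\int\Phi'(u)u_t$, we obtain
\begin{equation}\label{eq:second}
 (I')^2\le2I\cD\qquad\text{for almost every }t>0 .
\end{equation}

\smallskip\noindent
\emph{Step 2.} Suppose that \eqref{eq:key} fails at some $t_0>0$. For
$t\ge t_0$, put
\[
 J(t)=cI(t_0)^{1-2/N}-3E(t_0)-C_0+3\int_{t_0}^t\cD(s)\,ds>0 .
\]
By \eqref{eq:first} and \eqref{eq:energy}, $I'(t)\ge J(t)>0$ at every
$t\ge t_0$ for which $I(t)\ge I(t_0)$. Hence $I$ is strictly increasing
on $[t_0,\infty)$, and $I'\ge J$ there. Now \eqref{eq:second} gives
\[
 \frac{J'}J=\frac{3\cD}J\ge\frac32\,\frac{(I')^2}{IJ}\ge\frac32\,\frac{I'}I
 \qquad\text{for almost every }t>t_0 .
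\]
So $J/I^{3/2}$ is nondecreasing. It follows that
$I'\ge J\ge\varepsilon I^{3/2}$ for $t\ge t_0+1$, with some
$\varepsilon>0$. Then $I$ blows up in finite time, which is impossible.
\end{proof}

\begin{theorem}\label{thm:decay}
Let $N\ge3$. If $u$ does not spread, there is $L>R_0$ such that
\begin{equation}\label{eq:decay}
 u^m(r,t)\le\theta^m(L/r)^{N-2}\qquad(r\ge L,\ t\ge0).
\end{equation}
Consequently $\theta\notin\omega(u)$, whether or not $u$ spreads.
\end{theorem}

\begin{proof}
Since $E(t)\le E(0)$, Proposition~\ref{prop:key} shows that $I$ is
bounded. So is the measure of $\{u(\cdot,t)>\theta\}$, which is at most
$I(t)/\Phi(\theta)$. By Proposition~\ref{prop:basic}(b), there is $L>R_0$
with $u(L,t)\le\theta$ for all $t\ge0$. In $\{r>L\}$ the function
$\theta(L/r)^{(N-2)/m}$ is a stationary solution, and $u_0=0$. Comparison
gives \eqref{eq:decay}, which excludes $\theta$ from $\omega(u)$. If $u$
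spreads, then $\omega(u)=\{1\}$.
\end{proof}

\section{Convergence of transition solutions}\label{sec:convergence}

In this section $u$ is a transition solution.

\begin{lemma}\label{lem:limits}
Every $U\in\omega(u)$ is radial and satisfies
\[
 U^m\in C^2(\R^N),\qquad -\Delta U^m=f(U)\ge0,\qquad
 \theta\le\sup U\le1,\qquad U\not\equiv1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:key} the energy is bounded below, so
$\int_0^\infty\cD<\infty$ by \eqref{eq:energy}. Hence every limit of
$u(x,t_n+t)$ is independent of $t$. Thus $\Delta U^m+h(U^m)=0$ in
distributions, and $U^m\in C^2$ by elliptic regularity.
Proposition~\ref{prop:basic}(a) gives $U\le1$, so $f(U)\ge0$, and
\eqref{eq:confine} gives $U\not\equiv1$. Since $u$ does not vanish,
Lemma~\ref{lem:vanish} and Proposition~\ref{prop:basic}(b) show that
$\max_{r\le R_0}u(r,t)>\theta$ for all $t$. Hence $\sup U\ge\theta$.
\end{proof}

\subsection{The case \texorpdfstring{$N=2$}{N = 2}}

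\begin{theorem}\label{thm:conv2}
If $N=2$, then $u(\cdot,t)\to\theta$ locally uniformly as $t\to\infty$.
\end{theorem}

\begin{proof}
A nonnegative superharmonic function in the plane is constant. By
Lemma~\ref{lem:limits}, each element of $\omega(u)$ is therefore a zero
of $f$ in $[\theta,1)$. The only such zero is $\theta$.
\end{proof}

\subsection{The case \texorpdfstring{$N\ge3$}{N >= 3}}

Here we must show that $u$ cannot drift along a continuum of ground
states. The tool is the following version of the argument in
\cite{Matano}.

\begin{lemma}\label{lem:crossing}
Let $U\in\cS$, $Z=u^m-U^m$ and $T>0$. If $Z(\cdot,T)$ has finitely many
zeros in $[0,\infty)$, then $Z(0,t)$ changes sign only finitely many
times for $t>T$.
\end{lemma}

\begin{proof}
Let $T<t_0<\dots<t_k$ be times at which $Z(0,t_j)$ is nonzero and
alternates in sign. Let $G$ be a component of $\{Z\ne0\}$ in the
half-strip $[0,\infty)\times[T,t_k]$. We claim that $G$ meets the line
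$t=T$.

Suppose not. If $u(r,t)=0$ at a point of $G$, then $u=0$ and $Z<0$ on the
segment $\{r\}\times[T,t]$, by Proposition~\ref{prop:basic}(c). This
would join $G$ to the line. So $u>0$ in $G$, and $G$ is bounded. Since
$Z=0$ on $\overline G\setminus G$, for any $K$ the function $e^{-Kt}|Z|$
attains its maximum over $\overline G$ at a point of $G$. At that point
$|Z|_t\ge K|Z|>0$ and $\Delta|Z|\le0$. This includes the case $r=0$, as
the Laplacian is taken in $\R^N$. But in $G$,
\[
 Z_t=mu^{m-1}\bigl(\Delta Z+h(u^m)-h(U^m)\bigr),
\]
so $|Z|_t\le C|Z|$ at that point, with $C$ independent of $K$. Taking
$K>C$ proves the claim.

Each point $(0,t_j)$ is thus joined to some point $(r_j,T)$ by a path in
the half-strip along which $Z$ keeps its sign. Consecutive paths carry
opposite signs, so they are disjoint. By the Jordan curve theorem, their
endpoints cannot interlace on the boundary of the half-strip. Hence
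$r_0<r_1<\dots<r_k$, and $Z(\cdot,T)$ has at least $k$ zeros. This bounds
$k$.
\end{proof}

\begin{theorem}\label{thm:conv3}
If $N\ge3$, then $u(\cdot,t)$ converges uniformly in $\R^N$ to some
$U_*\in\cS$ as $t\to\infty$. Moreover $U_*(0)<1$, and $U_*^m$ is a
constant multiple of $r^{2-N}$ for large $r$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that $\omega(u)\subset\cS$. Let $U\in\omega(u)$
and $W=U^m$. By Lemma~\ref{lem:limits}, $W$ is a nonzero superharmonic
function, so it is positive. By \eqref{eq:decay}, it is harmonic for
$r>L$ and tends to zero. Hence
\[
 W(r)=\gamma(U)\,r^{2-N}\quad(r\ge L),\qquad
 W'(r)=-r^{1-N}\int_0^rs^{N-1}h(W(s))\,ds\quad(r>0),
\]
for a constant $\gamma(U)$. Since $h$ is Lipschitz, Gronwall's inequality
shows that a solution of the second equation is determined by $W(0)$. It
is also determined by $(W,W')$ at any positive radius, and hence by
$\gamma(U)$. As $W$ is not constant, $f(U(0))\ne0$. So
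$\theta<U(0)<1$ and $W'<0$ for $r>0$, which gives $U\in\cS$.

\smallskip\noindent
\emph{Step 2.} Suppose that $\omega(u)$ has more than one element. The
maps $U\mapsto U(0)$ and $U\mapsto\gamma(U)$ are continuous and injective
on this compact connected set. Let $U_-$ and $U_+$ be the elements with
the smallest and largest values at the origin. By (P2), there are
$t_n\to\infty$ with $u^m(\cdot,t_n)\to U_-^m$ in $C^1([0,L])$.

The numbers $\gamma(U)$ fill a nondegenerate interval. By Sard's lemma in
one variable, we can choose $U\in\omega(u)\setminus\{U_-,U_+\}$ such that
$\gamma(U)$ is a regular value of all the $C^1$ functions
\[
 r\longmapsto r^{N-2}u^m(r,t_n),\qquad L\le r<b(t_n).
\]
Put $Z=u^m-U^m$. By this choice, the zeros of $Z(\cdot,t_n)$ in
$[L,\infty)$ are simple, and there are none with $r\ge b(t_n)$. By the
uniqueness statements in Step~1, $U_-^m-U^m$ and its derivative have no
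common zero in $[0,L]$. For large $n$, the same is true of
$Z(\cdot,t_n)$. So $Z(\cdot,t_n)$ has finitely many zeros, and
Lemma~\ref{lem:crossing} applies with $T=t_n$. However,
$U_-(0)<U(0)<U_+(0)$, so $Z(0,t)$ takes both signs at arbitrarily large
times. This is a contradiction.

Thus $\omega(u)=\{U_*\}$, and \eqref{eq:decay} makes the convergence
uniform.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

Fix $\phi\in\mathscr X$.

\begin{lemma}\label{lem:intervals}
There are $0<\sigma_-\le\sigma_+\le\infty$ such that $u_\sigma$ vanishes
exactly when $\sigma<\sigma_-$, and spreads exactly when
$\sigma>\sigma_+$.
\end{lemma}

\begin{proof}
Fix $q\in(\theta,1)$. By Section~\ref{sec:criteria}, $u_\sigma$ vanishes
if and only if $\|u_\sigma(\cdot,T)\|_\infty<\theta$ for some $T>0$. It
spreads if and only if $u_\sigma(\cdot,T)>q$ on $\overline{B_{R_q}}$ for
some $T>0$. Both conditions are open in $\sigma$, by (P1). By comparison,
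the first is preserved when $\sigma$ decreases and the second when
$\sigma$ increases. The first holds for small $\sigma$.
\end{proof}

Let $u_1,u_2$ be the solutions with parameters $\sigma_1<\sigma_2$, and
let $b_1,b_2$ be their support radii. The subsolution in the next proof
is taken from \cite[Lemma~7.1]{Zhou}.

\begin{lemma}\label{lem:room}
There are arbitrarily large $T$ such that, for all $A,\lambda\ge1$
sufficiently close to $1$ \textup{(}depending on $T$\textup{)},
\[
 A\,u_1(x/\lambda,T)\le u_2(x,T)\qquad(x\in\R^N).
\]
\end{lemma}

\begin{proof}
Put $a_0=\sigma_2/\sigma_1$. Since $f$ is locally Lipschitz and $f(0)=0$,
there is $K>0$ with $a^mf(z)-f(az)\le K(a-1)z$ for $1\le a\le a_0$ and
$0\le z\le\sup u_1$. Let
\[
 a(t)=1+(a_0-1)e^{-Kt},\qquad\tau(t)=\int_0^ta(s)^{m-1}ds,\qquad
 z(x,t)=u_1(x,\tau(t)).
\]
Then $v=az$ satisfies
$v_t-\Delta v^m-f(v)=a'z+a^mf(z)-f(az)\le0$, and
$v(\cdot,0)=\sigma_2\phi$. Hence $v\le u_2$. With $\eta=\tau(1)-1>0$,
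this gives $b_2(t)\ge b_1(\tau(t))\ge b_1(t+\eta)$ for $t\ge1$. Since
$b_1(t)\to\infty$, there are arbitrarily large $T$ with
$b_1(T+\eta)>b_1(T)$, and thus $b_2(T)>b_1(T)$.

For such $T$, consider the points of $B_{b_1(T)}$ at which
$u_1(\cdot,T)=u_2(\cdot,T)$. They form a relatively closed set. This set
is also open, by the strong maximum principle for $u_2^m-u_1^m\ge0$. It
avoids a neighborhood of the boundary sphere, so it is empty. Therefore
$u_2(\cdot,T)>u_1(\cdot,T)$ on a closed ball slightly larger than the
support of $u_1(\cdot,T)$. The assertion follows by uniform continuity.
\end{proof}

For $T,A,\lambda$ as in the lemma, define
$w(x,t)=A\,u_1(x/\lambda,\,T+A^{m-1}\lambda^{-2}t)$. Then
\begin{equation}\label{eq:scaled}
 w_t-\Delta w^m=A^m\lambda^{-2}f(w/A),\qquad w(\cdot,0)\le u_2(\cdot,T).
\end{equation}

\begin{proposition}\label{prop:sharp}
The solutions $u_1$ and $u_2$ cannot both be transition solutions.
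\end{proposition}

\begin{proof}
Suppose that they are. Let first $N=2$; here we argue as in
\cite[Lemma~7.3]{Zhou}. Both solutions tend to $\theta$ by
Theorem~\ref{thm:conv2}. By Proposition~\ref{prop:basic}(b), we may take
$T$ so large that $u_1\le\theta+\delta/2$ for $t\ge T$. Choose $A>1$
close to $1$ and $\lambda=A^{m/2}$. Then $w\le\theta+\delta$, so the
source in \eqref{eq:scaled} is $f(w/A)\le f(w)$ by (F2). Thus
$w(\cdot,t)\le u_2(\cdot,T+t)$. Letting $t\to\infty$ gives
$A\theta\le\theta$, which is false.

Now let $N\ge3$, and let $U_1,U_2$ be the limits given by
Theorem~\ref{thm:conv3}. Take $T$ so large that $u_1\le1$ for $t\ge T$,
and choose $A=1$ and $\lambda>1$ close to $1$. Since $f(w)\ge0$, the
function $w$ is again a subsolution. In the limit we obtain
\begin{equation}\label{eq:dilate}
 U_1(x/\lambda)\le U_2(x)\qquad(x\in\R^N).
\end{equation}
Because $U_1(0)>0$ and $U_2$ decays, there is a largest $\lambda>1$ for
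which \eqref{eq:dilate} holds. For this value, put $V(x)=U_1(x/\lambda)$
and $Z=U_2^m-V^m\ge0$. If $K$ is a Lipschitz constant of $h$ on $[0,1]$,
then
\[
 -\Delta Z+KZ=h(U_2^m)-\lambda^{-2}h(V^m)+KZ\ge(1-\lambda^{-2})f(V)\ge0 .
\]
As $f(V)\not\equiv0$, the strong maximum principle gives $Z>0$ in $\R^N$.
For large $r$ we have $U_i^m=\gamma_ir^{2-N}$, so $Z>0$ implies
$\gamma_1\lambda^{N-2}<\gamma_2$. Hence \eqref{eq:dilate} survives a
small increase of $\lambda$: outside a large ball by these formulas, and
inside it by continuity. This contradicts the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:intervals}, every finite
$\sigma\in[\sigma_-,\sigma_+]$ gives a transition solution.
Proposition~\ref{prop:sharp} therefore forces
$\sigma_-=\sigma_+=:\sigma_*$. This proves (i) and (ii), and these two
properties determine $\sigma_*$. If $\sigma_*<\infty$, then
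$u_{\sigma_*}$ is a transition solution, and (iii) follows from
Theorems~\ref{thm:conv2} and~\ref{thm:conv3}. The last assertion is part
of Theorem~\ref{thm:decay}.
\end{proof}

\end{document}
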